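\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NPT}{\mathrm{NPT}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\clone}{\mathrm{clone}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Pend}{\mathrm{Pend}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\jump}{\curvearrowright}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathsf{#1}}

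\title{First-Order Logic on Nested Pushdown Trees of All Levels:\\
Exact Data Complexity and the Limit of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nested pushdown tree of level $n$ is the tree of runs of a level $n$
pushdown system, expanded by jump edges from pushes to the matching pops.
Kartzow proved that first-order model checking is decidable for $n\le 2$ when
jump edges are drawn for the highest stack level. His proof gives no complexity
bound for $n=2$. We classify the problem for every level $n$, every nonempty set
$J$ of levels with jump edges, and every set $K$ of levels on which the system
may use collapse. The problem is decidable if and only if every level in $K$ is
below every level in $J$. In that case it is solvable in time
$\exp_n(g(\varphi)\cdot|\cS|^{O(1)})$ for a computable function $g$. Its data
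complexity is then PTIME-complete for $n=1$, EXPSPACE-complete for $n=2$, and
$n$-EXPTIME-complete for $n\ge3$. In every other case the problem is undecidable,
both for a fixed system and for a fixed sentence. The upper bounds rest on a
quantifier elimination that turns first-order logic into a modal logic with
counting which only looks at descendants. We also confirm Kartzow's conjecture
that the modal $\mu$-calculus is decidable on all levels.
\end{abstract}

\section{Introduction}

Higher-order pushdown systems \cite{Maslov} are finite automata whose memory is
an iterated stack. They serve as models of higher-order recursion. They generate
the same trees as safe recursion schemes \cite{KNU}, and with links and the
collapse operation they generate the trees of all recursion schemes \cite{HMOS}.

The tree of runs of a system has no edges between calls and their returns. Such
edges are needed to compare the state before a call with the state after it.
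For ordinary pushdown systems, Alur et al.\ \cite{ACM} therefore added \emph{jump
edges} from each push to the matching pops. On the resulting \emph{nested
pushdown trees}, the modal $\mu$-calculus is decidable and monadic second-order
logic is not. First-order logic (FO) is decidable \cite{K09}, and its model
checking problem is complete for doubly exponential alternating time with
linearly many alternations \cite{K12}.

Kartzow \cite{K13} extended the definition to systems of level $n$, with jump
edges for the operations of level $n$. His main theorem says that FO model
checking is decidable for $n\le2$. He left open the higher levels, the
complexity on level $2$, and the effect of jump edges on the lower stack levels.
He also conjectured that the modal $\mu$-calculus is decidable on all levels.

Several neighbouring problems are understood. On collapsible pushdown
\emph{graphs}, FO is decidable on level $2$ \cite{K13b} and undecidable on level
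$3$ \cite{Broadbent}. Aiswarya et al.\ \cite{AGS} equip single runs of level $2$
systems with matching relations on both levels, where a push also matches the
pops of its copies. They show that monadic second-order logic and a dynamic logic
are then undecidable. Hague and To \cite{HT} study the data complexity of
temporal logics on higher-order systems without jump edges.

In this paper we allow jump edges on any nonempty set $J$ of levels and collapse
on any set $K$ of levels. We show that FO model checking is decidable exactly if
all levels in $K$ are below all levels in $J$. In each decidable case we
determine the \emph{data complexity}, i.e., the worst-case complexity for a fixed
sentence. It does not depend on $J$ and $K$:
\[
\begin{array}{c|c|c}
n=1&n=2&n\ge3\\\hline
\text{PTIME-complete}&\text{EXPSPACE-complete}&n\text{-EXPTIME-complete}
\end{array}
\]
The trees of \cite{K13} are the case $J=\{n\}$, $K=\emptyset$. Thus, on level
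$2$, every fixed sentence can be checked in exponential space, whatever its
quantifier rank, and this is optimal. If collapse is added on that level, the
problem becomes undecidable.

Our proofs use several earlier ideas. A first-order formula sees only boundedly
many ancestors of a node; this is Kartzow's idea of \emph{relevant ancestors}
\cite{K13}. We combine it with quantifier elimination for unary functions, in
the style developed for sparse finite graphs \cite{DG,DKT,KS}. On level $2$ we
count loops and returns up to a threshold, as in \cite{K13,K13b}. The lower
bounds use the nested counters of Stockmeyer \cite{Stockmeyer}, and they compare
such counters by higher-order stack operations as Cachat and Walukiewicz do
\cite{CW}.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:trees} defines the
trees and states the main theorem. Section~\ref{sec:pending} eliminates
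quantifiers. Section~\ref{sec:general} gives the algorithm for all levels, and
Section~\ref{sec:low} gives better algorithms for levels $1$ and $2$. The
matching lower bounds are in Section~\ref{sec:lower}, and undecidability is
proved in Section~\ref{sec:undec}.

\section{Preliminaries and Basic Definitions}\label{sec:prelim}

We write $[a,b]$ for an interval of integers. Let $\exp_0(x)=x$ and
$\exp_{i+1}(x)=2^{\exp_i(x)}$. The class $n$-EXPTIME is deterministic time
$\exp_n(\mathrm{poly})$. Hardness refers to logspace reductions.

\subsection{Higher-Order Pushdown Systems with Links}

A $0$-stack is a letter of a finite alphabet $\Sigma$. A $t$-stack is a nonempty
sequence of $(t-1)$-stacks, its \emph{members}. The last member is the topmost
one, and $s:u$ is the sequence $s$ followed by the member $u$. We call $1$-stacks
\emph{words}. Every word starts with the letter $\bot$, which occurs nowhere else
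in it. The $n$-stack with a single letter is $\bot_n$. In a system of level $n$,
the members of the $n$-stack are called \emph{frames}.

Let $K\subseteq[2,n]$. We use the following operations on $n$-stacks.
\begin{itemize}
\item $\push_\sigma$ appends $\sigma\ne\bot$ to the topmost word. It is a
\emph{push of level $1$}.
\item $\clone_t$, for $t\in[2,n]$, appends to the topmost $t$-stack a duplicate
of its last member. It is a \emph{push of level $t$}.
\item $\pop_t$, for $t\in[1,n]$, removes the last member of the topmost
$t$-stack, provided this is not the only member. It has level $t$.
\item $\push_{\sigma,k}$, for $k\in K$, is defined if the topmost $k$-stack has
$r+1\ge2$ members. It acts like $\push_\sigma$ and attaches the \emph{link}
$(k,r)$ to the new letter. It is a push of level $1$. Clones copy links
unchanged.
\item The \emph{collapse} $\col_k$, for $k\in K$, is defined if the topmost
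letter has a link $(k,r)$. It keeps only the first $r$ members of the topmost
$k$-stack. It has level $k$.
\end{itemize}

\begin{definition}
An \emph{$(n,K)$-system} $\cS=(Q,\Sigma,\Delta,q_0)$ has a finite set $Q$ of
states, an initial state $q_0$, and a finite set $\Delta$ of transitions
$(q,\sigma,a,q',\mathrm{op})$. Here $a$ is a symbol, the \emph{action} of the
transition, and $\mathrm{op}$ is one of the operations above. The transition
leads from the configuration $(q,s)$ to $(q',\mathrm{op}(s))$ if the topmost
letter of $s$ is $\sigma$ and $\mathrm{op}(s)$ is defined. A \emph{run} from a
configuration is a finite sequence of successively applicable transitions.
\end{definition}

Along a run, we regard each occurrence of a letter or of a stack as an
\emph{object}. It keeps its identity until it is removed, even if its contents
change. A push of level $t$ \emph{creates} one object, namely the new
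$(t-1)$-stack. The objects inside this stack come into existence at the same
moment. They are \emph{copies}: they are distinct from their originals, and we do
not say that any push creates them.

\subsection{The Modal \texorpdfstring{$\mu$}{mu}-Calculus}

We use the following result as a black box.

\begin{theorem}[\cite{HMOS,BCHMOS}]\label{thm:games}
For each $n$, the winner of a parity game on the configuration graph of a
collapsible pushdown system of level $n$, played from the initial configuration,
can be determined in $n$-EXPTIME.
\end{theorem}

By the usual product construction, the same bound holds for evaluating a formula
of the modal $\mu$-calculus at the initial configuration. The formula is part of
the input, and it may be given as a hierarchical system of fixed-point equations.

\section{Nested Pushdown Trees with Several Jump Levels}\label{sec:trees}

\begin{definition}
Let $\cS$ be an $(n,K)$-system and $\emptyset\ne J\subseteq[1,n]$. The nodes of
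the \emph{nested pushdown tree} $\NPT_J(\cS)$ are the runs from $(q_0,\bot_n)$.
It has the following relations.
\begin{itemize}
\item $x\vdash y$ if $y$ extends $x$ by one transition, and $x\vdash^a y$ if this
transition has action $a$.
\item For $j\in J$, $x\jump_j y$ if $y$ extends $x$ by a run that starts with a
push of level $j$ and ends with a $\pop_j$ removing the object created by that
push.
\end{itemize}
\end{definition}

\begin{example}
Let $x_0,\dots,x_5$ be the prefixes of a run with the operations
$\push_\sigma$, $\clone_2$, $\pop_1$, $\pop_2$, $\pop_1$. Then $x_1\jump_2x_4$
and $x_0\jump_1x_5$. No jump edge ends in $x_3$, because the third operation
removes a copy.
\end{example}

\begin{remark}
Let $K=\emptyset$ and give each transition its own action. Then $J=\{n\}$ yields
the trees of \cite{K13}, and $J=[1,n]$ yields the first of the two alternative
definitions proposed in \cite[Section~3]{K13}. We allow shared actions and
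include $\vdash$ in the signature so that one sentence makes sense for all
systems. The upper bounds hold for every assignment of actions. The lower bounds
use $\vdash$ and a fixed finite set of actions.
\end{remark}

We call $(J,K)$ \emph{separated} if $k<j$ for all $k\in K$ and $j\in J$. This
includes the case $K=\emptyset$.

\begin{theorem}\label{thm:main}
Fix $n\ge1$, $\emptyset\ne J\subseteq[1,n]$ and $K\subseteq[2,n]$. Consider the
problem whether $\NPT_J(\cS)\models\varphi$, for an $(n,K)$-system $\cS$ and an
FO sentence $\varphi$.
\begin{enumerate}
\item If $(J,K)$ is separated, the problem is decidable in time
$\exp_n(g(\varphi)\cdot|\cS|^c)$ for a computable function $g$ and a constant
$c$.
\item If $(J,K)$ is separated and $\varphi$ is fixed, the problem is in PTIME for
$n=1$, in EXPSPACE for $n=2$, and in $n$-EXPTIME for $n\ge3$. In each case it is
complete for this class for some $\varphi$.
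\item If $(J,K)$ is not separated, the problem is undecidable. It is undecidable
for some fixed $\cS$, and also for some fixed $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the Proof}

In the separated case, all edges can be described by a few functions that map a
node to one of its ancestors. Of any two such functions, one factors through the
other. This lets us move a quantified variable towards the root until it can be
eliminated. What remains is a modal formula that counts certain runs starting in
the current configuration. It is computed from $\varphi$ without looking at
$\cS$. For this reason the height of the tower in Theorem~\ref{thm:main}(1) does
not depend on $\varphi$.

Part (1) is Proposition~\ref{prop:general}. Part (2) follows from it and from
Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:hard}. Part (3) is
Proposition~\ref{prop:undec}.

\section{Pending Ancestors}\label{sec:pending}

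In Sections~\ref{sec:pending}--\ref{sec:low}, $(J,K)$ is separated. We fix
$\ell\in[1,n]$ with $k<\ell\le j$ for all $k\in K$ and $j\in J$.

\subsection{Definition and Basic Observations}

Let $p(y)$ be the parent of the node $y$, and let $\lev(y)$ be the level of its
last operation. The root is its own parent and has level $n+1$.

\begin{definition}
An \emph{entry} is the root or a node that ends with a push of level at least
$\ell$. The \emph{object of an entry} is the object created by this push; for the
root it is the whole $n$-stack. An entry $u$ is \emph{pending} at $y$ if $u$ is a
prefix of $y$ and its object still exists at $y$. Let $\Pend(y)$ be the list of
these entries in the order of their occurrence.

For $j\in[\ell,n]$, let $e_j(y)$ be the last entry of level at least $j$ in
$\Pend(y)$. We set
\[
f_0:=p\qquad\text{and}\qquad f_j(y):=e_j(p(y))\quad\text{for }j\in[\ell,n].
\]
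\end{definition}

Each $f_i$ fixes the root and maps every other node to a proper ancestor.

\begin{lemma}\label{lem:pending}
Let $z\vdash y$.
\begin{enumerate}
\item If $y$ is an entry, then $\Pend(y)=\Pend(z)\,y$. If $\lev(y)<\ell$, then
$\Pend(y)=\Pend(z)$.
\item Otherwise $y$ ends with $\pop_t$ for some $t\ge\ell$. Let $O$ be the
$(t-1)$-stack that it removes, and let $u=e_t(z)$.
If $\lev(u)=t$, then $O$ is the object of $u$ and $\Pend(y)=\Pend(p(u))$.
If $\lev(u)>t$, then $O$ is not created by a push and $\Pend(y)=\Pend(u)$.
\item If $v$ is pending at $y$, then $\Pend(v)$ is an initial segment of
$\Pend(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of $y$. An operation of level below $\ell$ removes
only $i$-stacks with $i<\ell-1$, and these are not objects of entries. This gives
(1). Every collapse has level below $\ell$, so the only remaining operations are
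the pops in (2).

Let $v$ be the node at which $O$ came into existence. Then $v$ is an entry that
is pending at $z$. Its object is $O$ if $\lev(v)=t$. Otherwise $\lev(v)>t$, and
its object properly contains $O$. The objects of earlier entries existed before
$O$, so they do not lie in $O$.

Now write the stack as a bracketed string. A newly created object starts to the
right of the start of every existing object. Since $O$ is topmost at $z$,
everything that starts to the right of the start of $O$ lies properly inside $O$.
Hence all entries after $v$ in $\Pend(z)$ have level below $t$, and their objects
disappear with $O$. Thus $v=u$. The list $\Pend(z)$ is cut just before $u$ if
$\lev(u)=t$, and just after $u$ otherwise. With (3) for $z$, this gives (2).

In all cases $\Pend(y)$ is an initial segment of $\Pend(z)$ or equals
$\Pend(z)\,y$. So (3) is preserved.
\end{proof}

In particular, for $j\in J$,
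\begin{equation}\label{eq:jump}
x\jump_jy\iff y\text{ ends with }\pop_j,\quad\lev(f_j(y))=j,\quad\text{and}\quad
x=f_0(f_j(y)).
\end{equation}

The next lemma says that $f_j$ factors through $f_i$ whenever $i<j$.

\begin{lemma}\label{lem:factor}
Let $i<j$ be elements of $\{0\}\cup[\ell,n]$, let $y$ be a node, and let
$z=f_i(y)$. Then
\[
f_j(y)=\begin{cases}
z&\text{if $z$ is an entry and }\lev(z)\ge j,\\
f_j(z)&\text{if }\lev(z)<j,\\
f_j(f_t(z))&\text{if $z$ ends with $\pop_t$, $t\ge j$, and }\lev(f_t(z))=t,\\
f_t(z)&\text{if $z$ ends with $\pop_t$, $t\ge j$, and }\lev(f_t(z))>t.
\end{cases}
\]
\end{lemma}

\begin{proof}
We first note that $f_j(y)=e_j(z)$. For $i=0$ this is the definition. For
$i\ge\ell$, the list $\Pend(p(y))$ consists of $\Pend(z)$ followed by entries of
level below $i$.

The first case is now clear. An operation of level below $j$ neither adds nor
removes a pending entry of level at least $j$, which gives the second case. In
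the last two cases let $u=f_t(z)$. By Lemma~\ref{lem:pending}, $\Pend(z)$ equals
$\Pend(p(u))$ in the third case and $\Pend(u)$ in the fourth. So $e_j(z)$ is
$f_j(u)$ or $u$, respectively.
\end{proof}

\subsection{Elimination of Quantifiers}

The \emph{atoms} are the following properties of a node: it is the root; its last
transition has action $a$; its last operation is a push, a pop or a collapse of a
given level.

\begin{definition}
\emph{Modal formulas} are built from atoms by Boolean connectives and the
following modalities, where $h\ge1$ and $j\in[\ell,n]$.
\begin{itemize}
\item $\dia{\vdash}^{\ge h}\psi$ holds at $x$ if at least $h$ children of $x$
satisfy $\psi$.
\item $\dia{j}^{\ge h}\psi$ holds at $x$ if at least $h$ nodes $z$ with
$e_j(z)=x$ satisfy $\psi$.
\end{itemize}
A \emph{basic sentence} has the form $\exists^{\ge h}y\,\psi(y)$ with $\psi$
modal. A function $c$ from nodes to $\N\cup\{\infty\}$ is \emph{modal} if for
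each $h$ we can compute a modal formula that expresses $c(x)\ge h$ in all trees
$\NPT_J(\cS)$.
\end{definition}

We write $[\psi(x)]\in\{0,1\}$ for the truth value of $\psi$ at $x$.

\begin{lemma}\label{lem:sums}
If $c$ and $c'$ are modal, then so are $c+c'$, $x\mapsto\sum_{x\vdash y}c(y)$ and
$x\mapsto\sum_{e_j(z)=x}c(z)$. For each modal formula $\psi$ and each $i$, the
function $x\mapsto|\{y:f_i(y)=x\text{ and }\psi(y)\}|$ is modal.
\end{lemma}

\begin{proof}
The claim on $c+c'$ is clear. For every set $Z$ we have $\sum_{z\in Z}c(z)\ge h$
if and only if
\[
\sum_{g=1}^h|\{z\in Z:c(z)\ge g\}|\ge h.
\]
This proves the next two claims. The number of nodes $y$ other than the root with
$f_i(y)=x$ and $\psi(y)$ is $\sum_{x\vdash y}[\psi(y)]$ for $i=0$, and
$\sum_{e_i(z)=x}\sum_{z\vdash y}[\psi(y)]$ for $i\ge\ell$. We add $1$ if $x$ is
the root and satisfies $\psi$.
\end{proof}

\begin{proposition}\label{prop:qe}
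From an FO sentence one can compute a Boolean combination of basic sentences that
is equivalent to it in $\NPT_J(\cS)$ for every $(n,K)$-system $\cS$.
\end{proposition}

\begin{proof}
A \emph{term} is $w(x)$, where $x$ is a variable and $w$ is a possibly empty
composition of functions $f_i$. A formula is \emph{simple} if it is a Boolean
combination of basic sentences, equations between terms, and formulas $\psi(s)$
with $\psi$ modal and $s$ a term. The relations $\vdash$ and $\vdash^a$ have
simple definitions, and so has $\jump_j$ by~\eqref{eq:jump}. It therefore
suffices to turn $\exists y\,\chi(\bar x,y)$, with $\chi$ simple, into a simple
formula.

Let $T$ be the set of compositions $w$ such that $w(y)$ is one of the terms of
$\chi$. Let $\nu_i$ be the total number of occurrences of $f_i$ in the elements
of $T$. We use induction on $(\nu_0,\nu_\ell,\dots,\nu_n)$ in the lexicographic
order.

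Replace $y=y$ by true. For nonempty $w$, replace $y=w(y)$ by the atom that says
that $y$ is the root. Pass to disjunctive normal form and treat each conjunction
separately. If it contains a conjunct $y=s$ for a term $s$ in $\bar x$, we
substitute $s$ for $y$ and are done. Otherwise it has the form
\[
\psi(y)\wedge\bigwedge_{s\in F}y\ne s\wedge\chi_1(\bar x,y).
\]
Here $\psi$ is modal, $F$ is a finite set of terms in $\bar x$, and in $\chi_1$
the variable $y$ occurs only as an argument of functions.

Suppose that $y$ does not occur in $\chi_1$. A node outside $F$ satisfies $\psi$
if and only if, for some $r\le|F|$, exactly $r$ distinct values of terms in $F$
satisfy $\psi$ and $\exists^{\ge r+1}y\,\psi(y)$ holds. This condition is simple.

Otherwise let $i$ be least such that $f_i$ is applied directly to $y$ in
$\chi_1$. We introduce a variable $z$ for $f_i(y)$. We distinguish finitely many
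cases $\kappa(z)$, according to the kind and level of the last operation of $z$
and the levels of the nodes $f_t(z)$ with $t>i$. In each case,
Lemma~\ref{lem:factor} rewrites every $f_j(y)$ with $j>i$ as a term in $z$ that
only uses functions of index greater than $i$. We replace $f_i(y)$ by $z$. This
turns $\chi_1$ into a formula $\chi_\kappa(\bar x,z)$, and the quantified
conjunction is equivalent to
\[
\bigvee_\kappa\exists z\Bigl(\kappa(z)\wedge\chi_\kappa(\bar x,z)\wedge
\exists y\bigl(f_i(y)=z\wedge\psi(y)\wedge\textstyle\bigwedge_{s\in F}y\ne s
\bigr)\Bigr).
\]
The inner existential formula says that, for some $r\le|F|$,
\begin{itemize}
\item exactly $r$ distinct values $s$ of terms in $F$ satisfy
$f_i(s)=z\wedge\psi(s)$, and
\item at least $r+1$ nodes $y$ satisfy $f_i(y)=z\wedge\psi(y)$.
\end{itemize}
By Lemma~\ref{lem:sums}, this is a simple formula in which no function is applied
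to $z$.

Compare the measure of $z$ in one disjunct with the measure of $y$ in $\chi$. No
$\nu_{i'}$ with $i'<i$ has grown, and $\nu_i$ has strictly decreased. So the
induction hypothesis eliminates $\exists z$.
\end{proof}

\begin{remark}\label{rem:atoms}
The proof is unchanged if further unary predicates are added to the signature and
to the atoms.
\end{remark}

\section{An FO Model Checking Algorithm for All Levels}\label{sec:general}

From now on we assume that the final state of a node determines which atoms it
satisfies. To achieve this we store the last transition in the state. This
increases the size of $\cS$ polynomially and preserves the tree up to
isomorphism.

To evaluate $\dia{j}^{\ge h}$ at $x$, we must recognise the descendants $z$ with
$e_j(z)=x$. For an entry $x$ that is pending at $z$, let
\[
H_x(z):=\{t\in[\ell,n]:\ e_t(z)\text{ is a proper descendant of $x$ and has
level exactly }t\}.
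\]
Note that $H_x(x)=\emptyset$.

\begin{lemma}\label{lem:monitor}
Let $x$ be pending at $z$, and let $H=H_x(z)$.
\begin{enumerate}
\item For $j\in[\ell,n]$ with $j\le\lev(x)$, we have $e_j(z)=x$ if and only if
$H\cap[j,n]=\emptyset$.
\item Let $z\vdash y$. Then $x$ fails to be pending at $y$ if and only if $y$
ends with some $\pop_t$ such that $t\ge\lev(x)$ and $H\cap[t,n]=\emptyset$.
\item Let $z\vdash y$, let $x$ be pending at $y$, and let $t=\lev(y)$. Then
\[
H_x(y)=\begin{cases}
H&\text{if }t<\ell,\\
\{t\}\cup(H\cap[t+1,n])&\text{for a push with }t\ge\ell,\\
H_x(p(e_t(z)))&\text{for a pop with }t\in H,\\
H\cap[t+1,n]&\text{for a pop with $t\ge\ell$ and }t\notin H.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If there are pending entries after $x$, the largest of their levels belongs to
$H$. Hence $H\cap[j,n]=\emptyset$ if and only if no pending entry after $x$ has
level at least $j$. This gives (1). By Lemma~\ref{lem:pending}, a $\pop_t$
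removes $x$ from the list exactly if $\lev(x)\le t$ and no later pending entry
has level at least $t$. This gives (2).

The first two cases of (3) follow from Lemma~\ref{lem:pending}(1). In the other
cases let $u=e_t(z)$. If $t\in H$, then $\lev(u)=t$ and $\Pend(y)=\Pend(p(u))$.
If $t\notin H$, then $\lev(u)>t$, because $x$ stays pending. Then
$e_{t'}(y)=u$ for $t'\le t$, and $e_{t'}(y)=e_{t'}(z)$ for $t'>t$.
\end{proof}

We build an $(n,K)$-system $\cS^\sharp$ that simulates $\cS$ and maintains such a
set. Its main states are the pairs $(q,H)$ with $q\in Q$ and
$H\subseteq[\ell,n]$. Each $H$ is also a new letter, called a \emph{marker}. A
transition $\delta$ of $\cS$ of level $t$ is simulated by a \emph{$\delta$-move},
which consists of at most three transitions.
\begin{itemize}
\item If $t<\ell$, the move executes $\delta$ and keeps $H$.
\item For a push with $t\ge\ell$, it writes the marker $H$ and executes the push.
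If $t\ge2$, it then erases the copy of the marker by $\pop_1$. The new set is
$\{t\}\cup(H\cap[t+1,n])$.
\item For a pop with $t\ge\ell$, it executes the pop. This uncovers a marker
$H'$, which is read and erased. The new set is $H'$ if $t\in H$, and
$H\cap[t+1,n]$ otherwise.
\end{itemize}
In addition, a $\kw{reset}$ move sets $H$ to $\emptyset$ and leaves the stack
unchanged. It pushes and pops a marker.

Between moves, the following invariant holds. For $t\ge\ell$, every
$(t-1)$-stack of the simulated stack that is not last in its $t$-stack has one
marker on top, and there are no other markers. If $\ell\ge2$, the topmost
$(\ell-1)$-stack thus contains no marker. So markers do not disturb the
operations of level below $\ell$, and in particular they do not disturb links.
Deleting the markers and the set $H$ maps a configuration of $\cS^\sharp$ to one
of $\cS$, its \emph{image}. The $\delta$-move is deterministic, and it is
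possible exactly if $\delta$ is applicable to the image.

Suppose that the image is the last configuration of an entry $x$. We perform
$\kw{reset}$ and then follow a run from $x$ to a node $z$ at which $x$ is still
pending. Then the set in the state is $H_x(z)$. This follows by induction from
Lemma~\ref{lem:monitor}(3). Indeed, a pop with $t\in H$ removes the object of an
entry $u$ after $x$. It therefore uncovers the marker written in the move to $u$,
which is $H_x(p(u))$.

Call a $\delta$-move \emph{$i$-admissible} unless $\delta$ performs some $\pop_t$
with $t\ge i$ while $H\cap[t,n]=\emptyset$. By Lemma~\ref{lem:monitor}(2), the
sequences of $\lev(x)$-admissible moves after the reset correspond bijectively to
the nodes at which $x$ is pending.

\begin{proposition}\label{prop:general}
If $(J,K)$ is separated, then $\NPT_J(\cS)\models\varphi$ is decidable in time
$\exp_n(g(\varphi)\cdot|\cS|^c)$ for a computable $g$ and a constant $c$.
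\end{proposition}

\begin{proof}
By Proposition~\ref{prop:qe}, it suffices to evaluate basic sentences. We
translate each modal formula $\psi$ into a system of $\mu$-calculus equations
$\psi^\sharp$ over $\cS^\sharp$. If the image of a configuration is the last
configuration of $x$, then $\psi^\sharp$ will hold there exactly if $\psi$ holds
at $x$.

We first show how to count paths. Let $\Delta=\{\delta_1,\dots,\delta_d\}$.
Suppose that the state determines which $\delta$-moves are \emph{allowed}, and
let $\theta$ be a formula. For $0\le r\le d$ and $0\le b\le h$ we take a variable
$X_{r,b}$. We set $X_{r,0}=\kw{true}$, $X_{0,1}=\theta$, and
$X_{0,b}=\kw{false}$ for $b\ge2$. For $r,b\ge1$ we set
\[
X_{r,b}=X_{r-1,b}\vee\bigvee_{b'=1}^{b}\bigl(X_{r-1,b-b'}\wedge
\text{``$\delta_r$ is allowed''}\wedge\dia{\delta_r}X_{d,b'}\bigr).
\]
In the least solution, $X_{r,b}$ says that there are at least $b$ finite
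sequences of allowed moves that end in $\theta$ and are empty or start with one
of $\delta_1,\dots,\delta_r$. Indeed, these predicates solve the equations. They
are contained in every solution, by induction on the lengths of the witnessing
sequences and on $r$.

The translation is now as follows. Atoms are properties of the state, and Boolean
connectives are kept. The formula $\dia{\vdash}^{\ge h}\psi$ is handled by the
same equations, with $X_{0,1}=\kw{false}$ and with the single disjunct
$X_{r-1,b-1}\wedge\dia{\delta_r}\psi^\sharp$ in place of the big disjunction. The
formula $\dia{j}^{\ge h}\psi$ says that the state belongs to an entry of some
level $i\ge j$ and that, after $\kw{reset}$, at least $h$ sequences of
$i$-admissible moves end in $\psi^\sharp$ with $H\cap[j,n]=\emptyset$. This is
correct by Lemma~\ref{lem:monitor}(1). A basic sentence counts sequences of
arbitrary $\delta$-moves from the initial configuration.

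The size of $\cS^\sharp$ is polynomial in $|\cS|$. The size of the equations is
bounded by a computable function of $\varphi$ times a fixed polynomial in
$|\cS|$. Theorem~\ref{thm:games} completes the proof.
\end{proof}

The same construction proves the conjecture of \cite{K13} on the $\mu$-calculus.

\begin{corollary}
Let $(J,K)$ be separated. Model checking the modal $\mu$-calculus on
$\NPT_J(\cS)$, with forward modalities for $\vdash$, $\vdash^a$ and $\jump_j$, is
in $n$-EXPTIME. Proposition~\ref{prop:general} remains true if $\varphi$ may use
such formulas as unary predicates.
\end{corollary}

\begin{proof}
By \eqref{eq:jump} and Lemma~\ref{lem:monitor}, following a $\jump_j$-edge
amounts to the following moves of $\cS^\sharp$: a push of level $j$, then
$\kw{reset}$, then finitely many $j$-admissible moves, and finally a $\pop_j$
executed while $H\cap[j,n]=\emptyset$. With this reading of $\jump_j$, a node is
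bisimilar to every configuration of $\cS^\sharp$ whose image is its last
configuration. The modality for this relation is expressible by one least fixed
point. This gives a polynomial translation, to which Theorem~\ref{thm:games}
applies. The second claim follows with Remark~\ref{rem:atoms}.
\end{proof}

\section{Better Algorithms for Levels 1 and 2}\label{sec:low}

Let $n\le2$. Then $K=\emptyset$, and we choose $\ell=1$. In this section the
sentence is fixed.

The truth of a modal formula depends only on the last configuration of a node,
and we can define it at all configurations, reachable or not. Let the state $q$
be entered by a push of level $i$, where $i:=n$ for the initial state. For
$j\le i$, the modality $\dia{j}^{\ge h}$ at $(q,s)$ counts the runs that never
remove the topmost $(i-1)$-stack of $s$ and leave none of their own pushes of
level at least $j$ pending. In all other cases it counts nothing.

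\begin{lemma}\label{lem:local}
For every modal formula $\psi$ there are modal functions $c_1,c_2$ such that the
number of nodes satisfying $\psi$ is $c_1(\mathrm{root})+\sum_xc_2(x)$, and $c_2$
depends only on the state and the topmost frame.
\end{lemma}

\begin{proof}
Let $d$ be the nesting depth of the modalities $\dia{\vdash}^{\ge h}$ in $\psi$.
The truth of $\psi$ depends only on the state and the topmost $d+1$ frames, or
the whole stack if it has fewer frames. This follows by induction: a single
transition removes at most one frame, while the runs counted by $\dia{j}^{\ge h}$
never remove the topmost frame and end with the original number of frames.

Set $M_0(x)=\sum_{e_n(z)=x}[\psi(z)]$ and
$M_{i+1}(x)=\sum_{e_n(z)=x}\sum_{z\vdash y}M_i(y)$. These functions are modal,
and they vanish unless $x$ is an entry of level at least $n$. For such $x$, the
value $M_i(x)$ counts the runs that never remove the topmost frame of $x$, end
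with exactly $i$ more frames, and end in $\psi$. So $c_2:=M_d$ depends only on
the state and the topmost frame. Each node that satisfies $\psi$ and has more
than $d$ frames is counted exactly once in $\sum_xM_d(x)$. The others are counted
at the root by $c_1:=\sum_{i<d}M_i$.
\end{proof}

By Proposition~\ref{prop:qe} and Lemma~\ref{lem:local}, two tasks remain. We must
evaluate finitely many fixed modal formulas, and we must compute sums
$\sum_xc_2(x)$ up to a fixed threshold.

Let $b\ge1$ bound all thresholds involved. We count in the semiring
$\{0,\dots,b\}$, in which sums and products are truncated at $b$. We use
$Q\times Q$ matrices over this semiring, with unit matrix $I$. The matrices
$A_{\sigma\tau}$, $B_\sigma$, $C_\sigma$ and $D_\sigma$ count the transitions
that read $\sigma$ and perform $\push_\tau$, $\pop_1$, $\clone_2$ and $\pop_2$,
respectively. We set $B_\bot=0$. The equations below come from splitting a run at
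its first step. In each case the true counts form the \emph{least} solution, by
induction on the length of runs.

\begin{proposition}\label{prop:one}
For $n=1$, every fixed sentence can be checked in polynomial time.
\end{proposition}

\begin{proof}
Let $L_\sigma$ count the runs from $w\sigma$ to $w\sigma$ that never remove the
displayed $\sigma$. These matrices form the least solution of
$L_\sigma=I+\sum_\tau A_{\sigma\tau}L_\tau B_\tau L_\sigma$, which iteration
finds in polynomial time.

A fixed modal formula depends only on the state and a bounded number of topmost
letters. So it has a truth table of polynomial size. We compute these tables by
induction, using $\Delta$ for $\dia{\vdash}^{\ge h}$ and $L_\sigma$ for
$\dia{1}^{\ge h}$.

Let $\theta_\sigma$ be the vector of values of $c_2$ for the topmost letter
$\sigma$. Splitting each run at its pending pushes shows that $\sum_xc_2(x)$ is
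the $q_0$-component of $L_\bot U_\bot$. Here the vectors $U_\sigma$ form the
least solution of $U_\sigma=\theta_\sigma+\sum_\tau A_{\sigma\tau}L_\tau U_\tau$.
\end{proof}

\subsection{Counting Loops and Returns on Level 2}

Let $n=2$. A \emph{return} from a word $w$ is a run from a stack $s:w$ to the
nonempty stack $s$ that visits $s$ only at its end. Let the matrix $R(w)$ count
the returns from $w$. It does not depend on $s$. With $R(\varepsilon)=0$, we have
\begin{equation}\label{eq:R}
R(w\sigma)=D_\sigma+B_\sigma R(w)+C_\sigma R(w\sigma)^2+
\sum_\tau A_{\sigma\tau}R(w\sigma\tau).
\end{equation}

A \emph{walk} is a run divided into steps, each of which is a $\push_\tau$, a
$\pop_1$ or a \emph{stay}. We use two modes.
\begin{itemize}
\item In the \emph{local mode}, a stay is a clone followed by a return. The stays
are counted by $E(w\sigma)=C_\sigma R(w\sigma)$. Walks correspond bijectively to
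the runs that never remove the topmost frame and end with the original number of
frames.
\item In the \emph{global mode}, a single clone is also a stay, so
$E(w\sigma)=C_\sigma(R(w\sigma)+I)$. Walks from the initial configuration
correspond bijectively to all nodes. The single clones are those that are pending
at the end.
\end{itemize}
A stay does not change the contents of the topmost word. So a walk acts on one
word, like a run of level $1$. A \emph{loop} is a walk from a word to the same
word that passes no shorter word. The loops are counted by the least solution of
\begin{equation}\label{eq:L}
L(w\sigma)=I+E(w\sigma)L(w\sigma)+
\sum_\tau A_{\sigma\tau}L(w\sigma\tau)B_\tau L(w\sigma).
\end{equation}

Let $\theta$ map words to matrices with rows indexed by $Q$. We regard each
column of $\theta$ as a weight on the final state and word of a walk. Let
$(\Down\,\theta)(\varepsilon)=0$, and let $\Down\,\theta$ and $\Up\,\theta$ be the
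least solutions of
\begin{align*}
(\Down\,\theta)(w\sigma)&=L(w\sigma)\bigl(\theta(w\sigma)+
B_\sigma(\Down\,\theta)(w)\bigr),\\
(\Up\,\theta)(w\sigma)&=\theta(w\sigma)+
\sum_\tau A_{\sigma\tau}L(w\sigma\tau)(\Up\,\theta)(w\sigma\tau).
\end{align*}
Then $L\theta$ sums the weights of all loops, and $\Down\,\theta$ sums the
weights of the walks of the form $\text{loop}\,(\pop_1\,\text{loop})^*$. Every
walk factors uniquely as
\[
\text{loop}\,(\pop_1\,\text{loop})^*\,(\push\,\text{loop})^*.
\]
Hence $\Down(\Up\,\theta)$ sums the weights of all walks.

\begin{definition}
A function on words is \emph{compact} if it is the output of a deterministic
automaton that reads the word from $\bot$ upwards and has the following
properties. Its states and outputs are strings of length exponential in $|\cS|$.
Its initial state, transitions and outputs are computable from $\cS$ in
exponential space.
\end{definition}

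\begin{lemma}\label{lem:compact}
In both modes, $R$ and $L$ are compact. If $\theta$ is compact, possibly with
exponentially many columns, then so are $L\theta$, $\Down\,\theta$ and
$\Up\,\theta$.
\end{lemma}

\begin{proof}
Consider the following equations for maps $F_\sigma$ from matrices to matrices:
\[
F_\sigma(X)=D_\sigma+B_\sigma X+C_\sigma F_\sigma(X)^2+
\sum_\tau A_{\sigma\tau}F_\tau(F_\sigma(X)).
\]
Iteration from zero gives an increasing sequence $F^0,F^1,\dots$ of families of
monotone maps. Their tables have exponential size, so a fixed point $F$ is
reached in exponential time.

Define $R'(\varepsilon)=0$ and $R'(w\sigma)=F_\sigma(R'(w))$. Then $R'$ solves
\eqref{eq:R}, so $R\le R'$. Conversely, induction on $i$ shows that $X\le R(w)$
implies $F^i_\sigma(X)\le R(w\sigma)$. So $R'\le R$. Hence
$R(w\sigma)=F_\sigma(R(w))$, and $R$ is compact.

It follows that all iterates of \eqref{eq:L} at $w\sigma$ depend only on the pair
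$(\sigma,R(w\sigma))$. There are exponentially many such pairs. So $L$ can be
tabulated in exponential time and is compact. A product automaton computes
$L\theta$. For $\Down\,\theta$ we also store the current value in the state.

For $\Up\,\theta$, take an automaton that computes the last letter, $L$ and
$\theta$. Fix a column of $\theta$. We form a multigraph whose vertices are a sink
and the pairs of an automaton state and an element of $Q$. For each letter
$\tau$, the matrix $A_{\sigma\tau}L(w\sigma\tau)$ gives the multiplicities of
edges that advance the automaton by $\tau$. The column of $\theta$ gives the
multiplicities of the edges to the sink. An entry of $(\Up\,\theta)(w)$ is the
number, truncated at $b$, of paths from the corresponding vertex to the sink.

To test for $h\le b$ distinct paths, we guess them in parallel. We store only the
current vertices and which pairs of paths have already diverged. This takes
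nondeterministic exponential space, and hence deterministic exponential space by
Savitch's theorem. So $\Up\,\theta$ is an admissible output function of the same
automaton.
\end{proof}

\begin{proposition}\label{prop:two}
For $n=2$ and $K=\emptyset$, every fixed sentence can be checked in exponential
space.
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of all subformulas of the modal formulas that we have to
evaluate. An \emph{environment} is a subset of $Q\times\Phi$ or the symbol
$\kw{none}$. There are exponentially many environments. Let $s$ be a possibly
empty sequence of words. We say that $\eta$ \emph{fits $s$ for $\psi$} if
\begin{itemize}
\item $s$ is empty and $\eta=\kw{none}$, or
\item $s$ is nonempty, $\eta\ne\kw{none}$, and for all $q$ and all proper
subformulas $\psi'$ of $\psi$ we have $(q,\psi')\in\eta$ exactly if $\psi'$ holds
at $(q,s)$.
\end{itemize}
By induction on $\psi$ we construct a compact function $V_\psi$ whose columns are
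indexed by environments. Whenever $\eta$ fits $s$ for $\psi$, the entry
$V_\psi(w)(q,\eta)$ will be the truth value of $\psi$ at $(q,s:w)$. Atoms and
Boolean connectives are immediate.

Let $\psi=\dia{\vdash}^{\ge h}\psi'$. For each applicable transition, with target
state $q'$, we need the truth value of $\psi'$ after it.
\begin{itemize}
\item For $\push_\tau$ it is $V_{\psi'}(w\tau)(q',\eta)$. We obtain it by one
further step of the automaton.
\item For $\pop_1$ it is $V_{\psi'}(\pop_1(w))(q',\eta)$. We let the automaton
remember its previous output.
\item $\pop_2$ is applicable only if $\eta\ne\kw{none}$. The value is true
exactly if $(q',\psi')\in\eta$.
\item For $\clone_2$ it is $V_{\psi'}(w)(q',\eta')$. Here $\eta'$ consists of the
pairs $(q'',\psi'')$ such that $\psi''$ is a proper subformula of $\psi'$ and
$V_{\psi''}(w)(q'',\eta)=1$. This environment fits $s:w$ for $\psi'$.
\end{itemize}

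Let $\psi=\dia{j}^{\ge h}\psi'$. The runs to be counted leave $s$ unchanged and
end with the original number of frames. So we use the local mode and the same
column $\eta$. If $q$ is entered by a push of level $1$ and $j=1$, the count is
given by $LV_{\psi'}$. If $q$ is initial or entered by a clone, the count is
given by $\Down\,V_{\psi'}$ for $j=1$ and by $\Down(\Up\,V_{\psi'})$ for $j=2$.
Otherwise it is zero. By Lemma~\ref{lem:compact}, $V_\psi$ is compact.

The truth value of $\psi$ at the root is $V_\psi(\bot)(q_0,\kw{none})$. Finally,
$c_2$ depends only on the state and the topmost word. So its truncated values
form a compact function $\theta$, which we read off the columns $\kw{none}$ for
the formulas that express $c_2\ge h$. Then $\sum_xc_2(x)$ is the $q_0$-component
of $(\Down(\Up\,\theta))(\bot)$ in the global mode.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The systems in this section use no links. Until the final proposition we fix
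$n\ge2$ and some $j\in J$. In formulas, $a(y)$ says that the last action of $y$
is $a$. This predicate and the parent function $p$ are FO-definable.

\subsection{Queries on Frames}

A \emph{program} is a nondeterministic finite automaton whose edges carry
operations of level at most $n-1$ or tests of the topmost letter. It transforms
$(n-1)$-stacks nondeterministically. \emph{Queries} are built from $\kw{true}$
and $\kw{same}$ by Boolean connectives and modalities $\dia{\pi}$, where $\pi$ is
a program. They depend on a number $m$ and are evaluated at pairs $(s',s)$ of
$(n-1)$-stacks.
\begin{itemize}
\item $\dia{\pi}\alpha$ holds at $(s',s)$ if $\pi$ can transform $s$ into some
$s''$ such that $\alpha$ holds at $(s,s'')$.
\item $\kw{same}$ holds at $(s',s)$ unless, for some $i\in[0,m]$, the stacks
$\pop_1^i(s)$ and $\pop_1^i(s')$ are defined and have different topmost letters.
\end{itemize}

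\begin{lemma}\label{lem:queries}
Fix a query in which the programs and the number $m$ are left as parameters, and
in which $\kw{same}$ occurs only inside modalities. There is an FO sentence
$\varphi$ with the following property. From values of the parameters, with $m$ in
unary, one can compute in logarithmic space an $(n,\emptyset)$-system $\cS$ such
that $\NPT_J(\cS)\models\varphi$ if and only if the query holds at
$(\bot_{n-1},\bot_{n-1})$.
\end{lemma}

\begin{proof}
Let $\kw{mark}$ be $\clone_j$ if $j\ge2$, and the push of a dummy letter if
$j=1$. We define two sequences of operations:
\begin{align*}
\kw{Open}&=\clone_n,&\kw{Close}&=\pop_n&&\text{if }j=n,\\
\kw{Open}&=\kw{mark};\clone_n;\pop_j,&\kw{Close}&=\pop_n;\pop_j&&\text{if }j<n.
\end{align*}
Let $c$ be the length of $\kw{Close}$. In both cases $\kw{Open}$ adds a frame
that equals the former topmost frame. The matching $\kw{Close}$ restores the
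former stack. There is a $\jump_j$-edge from the node before $\kw{Open}$ to the
node after $\kw{Close}$, and it is the only $\jump_j$-edge into that node.

The initial state of $\cS$ is called \emph{idle}. From it, $\cS$ can do the
following. Steps without a stack operation are simulated by pushing and popping a
dummy letter.
\begin{enumerate}
\item For the $r$-th program $\pi_r$: perform $\kw{Open}$, run $\pi_r$, and go
back to the idle state with action $\kw{done}_r$.
\item Perform $\kw{Close}$, with last action $\kw{exit}$, and stop.
\item Perform $\kw{Open}$ and $\pop_1^i$ for some $i\le m$. Store $i$ and the
topmost letter in the state, and perform $\kw{Close}$, with last action
$\kw{read}$. Then perform a second $\kw{Close}$. Finally perform $\kw{Open}$ and
$\pop_1^i$, check that the topmost letter differs from the stored one, perform
$\kw{Close}$, with last action $\kw{differ}$, and stop.
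\end{enumerate}
All other transitions carry a default action.

A run that ends in the idle state consists of phases of type (1) only. We
associate with it the topmost frames $s'$ before and $s$ after its last phase. A
$\kw{Close}$ performed at its end matches the $\kw{Open}$ of that phase. Hence,
on idle nodes, the following translation $\alpha\mapsto\alpha^*$ is correct:
\begin{align*}
(\dia{\pi_r}\alpha)^*(x)&:=\exists y\,\exists z\,\bigl(\kw{done}_r(y)\wedge
p^c(z)=y\wedge\kw{exit}(z)\wedge x\jump_jz\wedge\alpha^*(y)\bigr),\\
\kw{same}^*(y)&:=\neg\exists y_1y_2y_3\,\bigl(y\jump_jy_1\wedge\kw{read}(y_1)
\wedge p^c(y_2)=y_1\wedge y_2\jump_jy_3\wedge\kw{differ}(y_3)\bigr).
\end{align*}
The sentence $\varphi$ evaluates the translated query at the root.
\end{proof}

\subsection{Nested Counters}

Let $N_i=\exp_i(m)$, and let $\Gamma$ be a fixed alphabet for configurations of a
Turing machine. For each $i\in[0,n-1]$ we use brackets $\lhd_i$ and $\rhd_i$ and
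a separate set of \emph{letters of rank $i$}. These are pairs of bits if
$i\le n-2$, and pairs over $\Gamma$ if $i=n-1$.

A \emph{$0$-preblock} is a string $\lhd_0c_1\cdots c_m\rhd_0$ with letters of
rank $0$. For $i\ge1$, an \emph{$i$-preblock} is a string
\[
\lhd_i\,a_0c_0\,a_1c_1\cdots a_rc_r\,\rhd_i,
\]
where each $c_h$ has rank $i$ and its \emph{address} $a_h$ is an
$(i-1)$-preblock. The first components of the letters $c_h$ form the \emph{value}
of the preblock, and the second components form its \emph{next value}. We impose
two conditions on preblocks.
\begin{itemize}
\item For $i\le n-2$, the next value is the value plus one, in binary and
ignoring overflow.
\item For $i\ge1$, the value of $a_0$ is $0\cdots0$, and $a_r$ is the only
address with value $1\cdots1$.
\end{itemize}
Since $n$ is fixed, a finite automaton with $O(m)$ states recognises the
preblocks.

Every $0$-preblock is a \emph{$0$-block}. For $i\ge1$, an $i$-preblock is an
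\emph{$i$-block} if its addresses are $(i-1)$-blocks and the value of each
$a_{h+1}$ is the next value of $a_h$. By induction, an $i$-block has exactly
$N_i$ letters of rank $i$, and for $i\ge1$ the value of $a_h$ is $h$.

We consider words that consist of $\bot$ and a sequence of $(n-1)$-preblocks,
possibly with extra control letters between them. The \emph{predecessor} of an
$(n-1)$-preblock is the previous one in the word. The predecessor of an address
is the previous address in the same preblock. We use the following programs.
\begin{itemize}
\item $\kw{sel}_i(v)$ pops letters, but never $\lhd_i$. It may stop after popping
a letter of rank $i$ with first component $v$. The address of that letter is then
on top. The program $\kw{sel}'_i(v)$ does the same for the second component.
\item $\kw{back}_i$ pops letters up to and including the first $\lhd_i$. It then
pops until $\rhd_i$ is on top, and fails if it meets $\lhd_{i+1}$ or $\bot$
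first. So it moves to the predecessor if there is one.
\item $\kw{cp}_t$ is $\clone_t$ for $2\le t<n$, and does nothing for $t=n$.
\end{itemize}

Let $\kw{Eq}_0:=\kw{same}$. For $1\le i\le n-2$ and $1\le i\le n-1$,
respectively, let
\begin{align*}
\kw{Eq}_i&:=\neg\bigvee_{v\ne v'}\dia{\kw{sel}_i(v)}
\dia{\kw{cp}_{n-i+1};\pop_{n-i};\kw{sel}_i(v')}\kw{Eq}_{i-1},\\
\kw{Succ}_i&:=\neg\bigvee_{v\ne v'}\dia{\kw{sel}_i(v)}
\dia{\kw{cp}_{n-i+1};\kw{back}_i;\kw{sel}'_i(v')}\kw{Eq}_{i-1}.
\end{align*}
Let $\kw{Succ}_0:=\neg\dia{\pi}\kw{true}$. Here $\pi$ guesses a position in
$[1,m]$ and reads the first component at this position of the topmost $0$-block.
It then executes $\kw{back}_0$ and checks that the second component at the same
position is different. Finally, let
\[
\kw{Correct}:=\bigwedge_{i=0}^{n-1}
\neg\dia{\pop_1^*;\text{ test for }{\rhd_i}}\neg\kw{Succ}_i .
\]

\begin{lemma}\label{lem:counters}
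At a pair $(s',s)$ the following hold.
\begin{enumerate}
\item Let $i\le n-2$, and let an $i$-block be on top of $s$. Let another one be
on top of $s'$ if $i=0$, and on top of $\pop_{n-i}(s)$ if $i\ge1$. Then
$\kw{Eq}_i$ holds if and only if the two blocks have the same value.
\item Let an $i$-block be on top of $s$. If it has no predecessor, then
$\kw{Succ}_i$ holds. If its predecessor is an $i$-block, then $\kw{Succ}_i$ holds
if and only if its value is the next value of the predecessor.
\item $\kw{Correct}$ holds if and only if all $(n-1)$-preblocks in the topmost
word of $s$ are blocks and the value of each but the first is the next value of
its predecessor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $0$-block is determined by its value, which settles $i=0$. Let $i\ge1$. The
first modality selects a letter of the first block. It produces a stack $s_1$
with the address of this letter on top. Only the topmost word has changed, and
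$n-i\ge2$. So the second modality uncovers the second block and selects a letter
there. It produces a stack $s_2$ with the address of that letter on top.

If $i=1$, the two addresses are on top of the components of $(s_1,s_2)$. If
$i\ge2$, then $s_1=\pop_{n-i+1}(s_2)$. In both cases $\kw{Eq}_{i-1}$ compares the
two addresses, by induction. Hence $\kw{Eq}_i$ says that no two letters with
equal addresses have different first components.

(2) For $i=0$ this is the definition. For $i\ge1$ the argument is that of (1),
with $\kw{back}_i$ in place of $\pop_{n-i}$.

(3) If the stated condition holds, then $\kw{Correct}$ holds by (2). Conversely,
assume $\kw{Correct}$. If all $i$-preblocks are blocks, then (2) shows that all
$(i+1)$-preblocks are blocks. So all preblocks are blocks, and (2) for $i=n-1$
gives the remaining condition.
\end{proof}

\subsection{The Reduction}

A fixed sentence has boundedly many alternations, so it cannot play the
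acceptance game of an alternating machine. For $n\ge3$ we let one program
traverse an entire computation tree and leave a copy of every branch on a
$2$-stack. One universal modality then checks all these copies. For $n=2$ a frame
is a single word, and it holds only one branch.

\begin{proposition}\label{prop:hard}
For all $n$ and all nonempty $J\subseteq[1,n]$, there is a sentence whose model
checking problem for $(n,\emptyset)$-systems is hard for PTIME if $n=1$, for
EXPSPACE if $n=2$, and for $n$-EXPTIME if $n\ge3$.
\end{proposition}

\begin{proof}
For $n=1$, the sentence $\exists y\,a(y)$ expresses a reachability problem for
pushdown systems. It is PTIME-hard, by reduction from nonemptiness of
context-free languages \cite{JL}.

Let $n\ge2$. Fix a Turing machine $M$ for a complete language that works in space
$N_{n-1}$, where $m$ is polynomial in the input length and exceeds it. For $n=2$,
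let $M$ be nondeterministic. For $n\ge3$, let $M$ be alternating; such machines
capture $n$-EXPTIME \cite{CKS}. Each nonhalting configuration has a $0$-successor
and a $1$-successor.

A \emph{$d$-step} is an $(n-1)$-preblock whose value is a configuration and whose
next value is its $d$-successor. This is a regular condition. So a program of
size $O(m)$ can write an arbitrary $d$-step and remember the machine state in its
next value.

The program $\kw{gen}$ first writes an $(n-1)$-preblock whose next value is the
initial configuration, padded with blanks. For $n=2$ it then writes steps until
the next value is accepting. By Lemma~\ref{lem:counters}(3), the query
$\dia{\kw{gen}}\kw{Correct}$ holds if and only if $M$ accepts.

For $n\ge3$, the program instead calls the following recursive procedure. It
first performs $\clone_2$ and then acts according to the next value of the last
preblock.
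\begin{itemize}
\item If this configuration is accepting, it returns. If it is rejecting, it
fails.
\item If it is existential, it chooses $d$, writes a $d$-step, calls itself, and
erases the step.
\item If it is universal, it does the same first for $d=0$ and then for $d=1$.
\end{itemize}
Return addresses are stored as control letters between the preblocks. So
$\kw{gen}$ is a program of polynomial size.

A terminating execution traverses a finite tree of preblocks. It never performs
$\pop_2$. So at the end, the words in the topmost $2$-stack describe exactly the
paths from the root to the nodes of this tree. By Lemma~\ref{lem:counters}(3),
all these words satisfy $\kw{Correct}$ exactly if all preblocks are blocks and
each step starts in the configuration produced by its parent. In that case the
next values form an accepting computation tree of $M$. Conversely, $\kw{gen}$ can
traverse any finite accepting computation tree in this way. Hence
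\[
\dia{\kw{gen}}\neg\dia{\pop_2^*}\neg\kw{Correct}
\]
holds if and only if $M$ accepts.

In both cases the input of $M$ affects only the programs and $m$. So
Lemma~\ref{lem:queries} provides the sentence.
\end{proof}

\section{Undecidability}\label{sec:undec}

Suppose that a link is not below all jump levels. A collapse followed by a pop
then reveals, through a jump edge, the moment at which the original of a copied
letter was written. We use these moments as the elements of a finite structure.

\begin{proposition}\label{prop:undec}
Let $j\in J$ and $k\in K$ with $j\le k$. Then some $(n,K)$-system $\cS$ has a
tree $\NPT_J(\cS)$ with an undecidable FO theory. Moreover, model checking for
$(n,K)$-systems is undecidable for some fixed sentence.
\end{proposition}

\begin{proof}
Take a Turing machine whose halting problem on inputs $1^m$, $m\ge1$, is
undecidable. The usual proof of Trakhtenbrot's theorem \cite{Trakhtenbrot} gives
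a relational sentence $\Theta$ with a unary symbol $U$ such that the machine
halts on $1^m$ if and only if $\Theta$ has a finite model with $|U|=m$.

We use letters $\kw{e}$ and $\kw{u}$, and a letter $R$ for each relation symbol
$R\ne U$ of $\Theta$. Let $c$ range over these letters. As before, $\kw{mark}$ is
$\clone_j$ if $j\ge2$, and the push of a dummy letter if $j=1$. The system
$\cS_*$ starts in an idle state. From there it can perform the following
sequences, each of which leads back to the idle state:
\begin{align*}
\kw{new}(c)&=\kw{mark};\ \clone_k;\ \push_{c,k},\\
\kw{scan}&=\kw{mark};\ \clone_k;\ \pop_1^*;\ \pop_k;\ \pop_j.
\end{align*}
The last transition of a scan has action $\kw{scan}$. A scan \emph{selects} the
letter that is on top just before its $\pop_k$. If this letter is $c$, the system
may at that point perform $\col_k;\pop_j$ instead, with last action
$\kw{probe}_c$, and stop.

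A scan restores the stack, and a $\jump_j$-edge joins its first node to its last.
Now let $\kw{new}(c)$ start at a node $a$. The members of the topmost $k$-stack
that exist after its $\kw{mark}$ are not touched by later complete sequences. The
letter that it writes, or a copy of it, is in the topmost word at all later idle
nodes. If a scan selects this letter, then $\col_k$ restores the stack reached
after that $\kw{mark}$, with the same objects. The following $\pop_j$ removes the
object created by that $\kw{mark}$. So the jump edge into the end of the probe
starts at $a$.

Consequently, the formula
\[
\kw{Sel}_c(x,x',a):=x\jump_jx'\wedge\kw{scan}(x')\wedge
\exists z\,\bigl(\kw{probe}_c(z)\wedge p^2(z)=p^2(x')\wedge a\jump_jz\bigr)
\]
says that the run from $x$ to $x'$ is a scan and that the selected letter stems
from a $\kw{new}(c)$ started at $a$. So
$\kw{In}_c(y,a):=\exists x'\,\kw{Sel}_c(y,x',a)$ says that $y$ is idle and that
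the run $y$ contains a $\kw{new}(c)$ started at $a$.

For each node $y$ we define a structure $\mathfrak{A}_y$. Its universe consists
of the nodes $a$ with $\kw{In}_{\kw{e}}(y,a)\vee\kw{In}_{\kw{u}}(y,a)$, and $U$
is defined by $\kw{In}_{\kw{u}}(y,a)$. A tuple $(a_1,\dots,a_r)$ of its elements
belongs to $R$ if
\[
\exists x_0\cdots x_r\Bigl(\kw{In}_R(y,x_r)\wedge\bigwedge_{i=1}^r
\bigl(\kw{Sel}_{\kw{e}}(x_{i-1},x_i,a_i)\vee\kw{Sel}_{\kw{u}}(x_{i-1},x_i,a_i)
\bigr)\Bigr).
\]
This structure is always finite, and it is empty unless $y$ is idle. For idle
$y$, the size of $U$ is the number of sequences $\kw{new}(\kw{u})$ in $y$.

Every finite structure is isomorphic to some $\mathfrak{A}_y$. First create the
elements of $U$ by $\kw{new}(\kw{u})$ and the other elements by
$\kw{new}(\kw{e})$. Then, for each tuple $(a_1,\dots,a_r)$ of each relation $R$,
perform $r$ scans that select $a_1,\dots,a_r$, followed by $\kw{new}(R)$. No
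other tuples arise, because $x_r$ determines $x_{r-1},\dots,x_0$ and the selected
letters.

For a sentence $\Theta'$, let $\varphi_{\Theta'}$ say that some $\mathfrak{A}_y$
is nonempty and satisfies $\Theta'$. Then $\NPT_J(\cS_*)$ satisfies
$\varphi_{\Theta\wedge|U|=m}$ if and only if the machine halts on $1^m$. This
proves the first claim.

For the second claim, let $\cS_m$ perform $\kw{new}(\kw{u})$ exactly $m$ times
before it first enters the idle state. Afterwards it behaves like $\cS_*$ without
$\kw{new}(\kw{u})$. The nonempty structures $\mathfrak{A}_y$ are now, up to
isomorphism, exactly the finite structures with $|U|=m$. Hence
$\NPT_J(\cS_m)\models\varphi_\Theta$ if and only if the machine halts on $1^m$.
\end{proof}

\section{Conclusion}

First-order logic on nested pushdown trees is decidable exactly if all links are
below all jump levels. In that case the data complexity depends only on the level
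of the system, and we have determined it for every level. In particular, jump
edges on the lower levels do not increase it.

Our bounds are tight in the size of the system. For the dependence $g$ on the
sentence we have shown only computability. Two extensions of the signature are
also outside our results. One is the ancestor relation. The other is the second
alternative definition in \cite{K13}, in which a pop receives a jump edge from
every push whose object disappears with it. In both, a node can be related to
unboundedly many of its ancestors, so the edges cannot be described by finitely
many terms in the functions $f_i$.

\end{document}
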